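# Dynamics of a Deformable Vortex in Two-Dimensional Superfluid He3-A: The Magnus Law for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Magnus-type force that Kuratsuji and Yabu obtained for a rigidly moving ${\bf l}$-texture is derived from the full time-dependent Landau-Ginzburg equation, with anisotropic gradient energy and no ansatz for the vortex. For Mermin-Ho and Anderson-Toulouse boundary conditions of any degree, and for perturbations of any size, the time-integrated law holds with an error controlled by the work done on the fluid and a logarithm of time. For a stiff order parameter in a slow superflow, an Anderson-Toulouse vortex of unit degree is shown to remain a single vortex forever. As an application, the mean force on a pinned vortex is exactly the Magnus force throughout a finite range of velocities.

PACS number: 67.30.he

*Introduction*: In superfluid He3-A the texture of the ${\bf l}$-vector can carry circulation without a singular core, as in the Mermin-Ho (MH) and Anderson-Toulouse (AT) vortices [1]. Kuratsuji and Yabu [2] inserted a rigidly translating texture into the Landau-Ginzburg Lagrangian and found a force proportional to $\sigma\,{\bf k}\times(\dot{\bf X}-{\bf U})$. Here ${\bf X}$ is the vortex position, ${\bf U}$ the superflow, ${\bf k}$ the unit normal to the plane, and $\sigma$ the area covered by ${\bf l}$. An actual solution, however, deforms, radiates and may split. The anisotropic gradient energy also breaks Galilean invariance.

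Thouless, Ao and Niu [3] obtained the transverse force to first order in the velocity. Sonin [4] derived it for steadily moving coreless vortices from a linearized momentum balance. Papanicolaou and Tomaras [5] found an exact law for the first moment of the total vorticity, but that moment includes the momentum of all emitted waves and so does not by itself locate the vortex. For the scalar equation, point-vortex motion has been proved on finite time intervals in the limit of small cores [6]. For all times, Gravejat, Pacherie and Smets [7] proved that the scalar degree-one vortex is orbitally stable under small perturbations, with a bound on its displacement that is linear in time.

In this paper we prove the law of [2] for the center of the vortex cores, at fixed core size, for all times and for arbitrarily large perturbations. In particular, a free vortex follows the superflow to within $O(\log t)$. We then prove that the doubly quantized AT vortex does not break up, and we apply the law to a pinned vortex.

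The results concern the Lagrangian of [2], with the form of the order parameter enforced by a potential. Forces from fermionic quasiparticles [8] and the charged case are not treated. For anisotropic gradient energy, the MH vortex is treated only in a fluid at rest at infinity.

*Landau-Ginzburg Lagrangian and vortex center*: For $\psi\in\mathbb C^3$ and $\hbar=1$, the Lagrangian is

$$L=\int\Big[\tfrac i2(\psi^\dagger\partial_t\psi-{\rm c.c.})-K_1|\nabla\psi|^2-K_2|\partial_j\psi_j|^2-K_3\,\partial_j\bar\psi_k\partial_k\psi_j-V_0(\psi)-\psi^\dagger W\psi\Big]d^2x. \tag{1}$$

Put $K=K_2+K_3$ and $p=-i\nabla$. The gradient terms produce the operator $A(p)$, where

$$A(\xi)=A_{jk}\xi_j\xi_k=K_1|\xi|^2+K\xi\xi^T,\qquad A_{jk}=A_{kj}.$$

We assume ellipticity, $K_1>0$ and $K_1+K>0$, and choose units with $K_1+K/2=1$. The weak-coupling case $K_1=K_2=K_3$ is included.

The external potential $W(x,t)$ is a smooth bounded Hermitian matrix with bounded derivatives. It is supported in a disc of fixed radius that moves with bounded speed. The internal potential is

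$$V_0=\Lambda\big[(|\psi|^2-1)^2+\beta|\psi\cdot\psi|^2\big]+V_{\rm an},\qquad \Lambda\ge1,\quad\beta>0. \tag{2}$$

The bracket vanishes on the A-phase manifold $\mathcal A$ of vectors $({\bf e}_1+i{\bf e}_2)/\sqrt2$ with ${\bf e}_1,{\bf e}_2$ orthonormal. There ${\bf l}\equiv i\psi\times\bar\psi={\bf e}_1\times{\bf e}_2$, and the momentum density ${\bf g}(\psi)={\rm Im}\,\psi^\dagger\nabla\psi$ obeys the Mermin-Ho relation

$${\rm curl}\,{\bf g}=2\,{\rm Im}\,\partial_1\psi^\dagger\partial_2\psi={\bf l}\cdot(\partial_1{\bf l}\times\partial_2{\bf l}). \tag{3}$$

The term $V_{\rm an}$ selects the boundary condition.

a) MH type: $V_{\rm an}=b(l_3-\cos\theta_0)^2$ with $b>0$ and $0<\theta_0<\pi$. The MH vortex has $\theta_0=\pi/2$.

b) AT type: $V_{\rm an}=\psi^\dagger J\psi$, where the Hermitian matrix $J\ge0$ has kernel spanned by $e_+=(1,i,0)/\sqrt2$.

To include a superflow, write the laboratory field as $e^{i(q\cdot x-|q|^2t)}\psi(x-{\bf U}t,t)$. In the moving frame, which we use unless stated otherwise,

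$$i\partial_t\psi=\mathcal L\psi+V'(\psi)+W\psi,\qquad \mathcal L=A(p)+B_jp_j,\qquad B_j=2A_{jk}q_k-U_j. \tag{4}$$

Here $V(z)=V_0(z)+z^\dagger(A(q)-|q|^2)z+{\rm const}$ is normalized to have minimum zero. We write $V'=\partial V/\partial\bar z$, and $V''$ for the real differential of $V'$. Let $N=\{V=0\}$, $d(z)={\rm dist}(z,N)$, $\zeta\in N$ and $\rho=|\zeta|^2$. We take ${\bf U}$ to be the current per particle:

$$U_j=2\zeta^\dagger A_{jk}q_k\zeta/\rho,\qquad\text{so that}\qquad\zeta^\dagger B_j\zeta=0. \tag{5}$$

If $K=0$, Eq. (4) is the same for every $q$ as for $q=0$, and all flows are allowed. If $K\ne0$, we take $q=0$ in case a) and $|q|\le q_*$ in case b), with $q_*>0$ small. The reason for the restriction in case a) is that a flow then selects the azimuth of ${\bf l}$.

In all these cases

$$V\ge c\,(d^2+d^4),\qquad |V'|\le C(d+d^3), \tag{6}$$

with $c>0$ independent of $q$ and $\Lambda$. The upper bound holds because $V'$ is cubic and vanishes on $N$. In case a) the lower bound holds because $V$ grows quartically and is a sum of squares of functions with independent differentials on $N$.

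In case b), comparison with $e_+$ gives $V_0(\zeta)\le C|q|^2|\zeta|^2$. With a suitable phase, therefore, $\zeta\to e_+$ as $q\to0$, uniformly in $\Lambda$. Completing squares,

$$V(z)=\Lambda(|z|^2-\rho)^2+\Lambda\beta|z\cdot z-\zeta\cdot\zeta|^2+Q(z)-Q(\zeta),$$

$$Q(z)=\lambda_1|z|^2+{\rm Re}(\bar\lambda_2\,z\cdot z)+z^\dagger(J+A(q)-|q|^2)z,$$

with $\lambda_1=2\Lambda(\rho-1)$ and $\lambda_2=2\Lambda\beta\,\zeta\cdot\zeta$. Stationarity at $\zeta$ reads

$$\lambda_1\zeta+\lambda_2\bar\zeta+(J+A(q)-|q|^2)\zeta=0.$$

So $\zeta$ is in the kernel of $Q$. Since $\zeta,\bar\zeta$ are nearly orthonormal, it also follows that $\lambda_1,\lambda_2\to0$. After a phase rotation, $z=s\zeta+z_\perp$ with $s\ge0$ and $\zeta^\dagger z_\perp=0$. Hence $V\ge(|z|^2-\rho)^2+c|z_\perp|^2$. This proves (6) and shows that $N$ is the circle $\{e^{i\alpha}\zeta\}$.

We shall also use

$${\rm Im}\,h^\dagger h'=0\qquad\text{for }h,h'\text{ tangent to }N\text{ at the same point}. \tag{7}$$

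This is trivial in case b). In case a) it follows from (3), since ${\bf l}$ maps $N$ to a curve.

Write $r=|x|$ and $\langle x\rangle=1+r$, and let $\|\cdot\|$ be the $L^2$ norm. The boundary condition is any smooth loop $\gamma$ in $N$. Let $\Phi$ be smooth and equal to $\gamma(x/r)$ for $r\ge1$, with $\Phi$ parallel to $\zeta$ in case b). If $B_j=0$, put $\Psi=\Phi$.

Otherwise $\gamma=e^{i\alpha}\zeta$, and the far field needs a correction. By (6), the kernel of $V''(\zeta)$ is $\mathbb R\,i\zeta$. By (5) we can therefore solve

$$V''(\zeta)\eta_j=-B_j\zeta,\qquad \zeta^\dagger\eta_j\in\mathbb R. \tag{8}$$

Let $\Psi$ be smooth and equal to $e^{i\alpha}(\zeta+\eta_j\partial_j\alpha)$ for $r\ge1$. In either case the residual $S=\mathcal L\Psi+V'(\Psi)$ and its derivatives are $O(\langle x\rangle^{-2})$. We consider all solutions

$$\psi=\Psi+f,\qquad f(0)\in H^2(\mathbb R^2;\mathbb C^3).$$

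To define the vortex center we use a modified Jacobian, as in the static theory [9]. Let $\kappa$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 beyond 2. Let $\Pi(z)$ be the point of $N$ nearest to $z$, multiplied by $\kappa\big(d(z)/(\delta_0\sqrt\rho)\big)$, where $\delta_0$ is small and fixed. Put

$$\omega={\rm curl}\,{\bf g}(\Pi(\psi)),\qquad \rho\sigma=\int\omega,\qquad {\bf X}=\frac1{\rho\sigma}\int x\,\omega. \tag{9}$$

By (7), $\omega$ vanishes outside the cores $\{d(\psi)\ge\delta_0\sqrt\rho\}$. These form a compact set, because $f\to0$ at infinity. Stokes' theorem and (7) give $\rho\sigma=\oint_\gamma{\rm Im}\,z^\dagger dz$, which we assume nonzero.

By (3), $\sigma$ is the quantity of [2]. It equals $4\pi n$ for an AT texture of degree $n$, and $2\pi n$ for an MH texture covering the hemisphere $n$ times.

*Equation of motion for a deformable vortex*: The force exerted on the fluid and the work done on it in the moving frame are

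$${\bf F}=-\int\psi^\dagger(\nabla W)\psi,\qquad \mathcal W(t)=\int_0^t\!\!\int\psi^\dagger(\partial_tW)\psi .$$

Write $\mathcal W_+=\max(\mathcal W,0)$. In this section $C$ may depend on the model, $\gamma$, $W$ and $f(0)$, but not on $t$. The constants $c,C_0,C_1,C_2$ depend only on the $K_i$ and $V_0$.

We first bound the energy available for waves. Put

$$\delta=d(\Phi+f),\qquad P=\|\nabla f\|^2+\int(\delta^2+\delta^4).$$

Since $N$ is compact,

$$|f|\le C(1+\delta),\qquad |f|^2+|f|^3\le C\big(\min(1,|f|^2)+\delta^4\big). \tag{10}$$

Equation (4) has a unique local solution $f\in C(H^2)\cap C^1(L^2)$, because $e^{-it\mathcal L}$ is unitary on the algebra $H^2$. Following [10], define the renormalized energy

$$E=\langle f,\mathcal Lf\rangle+2{\rm Re}\langle S,f\rangle+\int\mathcal R_\Psi(f),$$

where $\mathcal R_z(f)=V(z+f)-V(z)-2{\rm Re}\,V'(z)^\dagger f$. By (4), $E+\int\psi^\dagger W\psi-\mathcal W$ is constant, so

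$$E\le\mathcal W+C(1+\sqrt P).$$

For a lower bound, note that in case b) the part of $f$ orthogonal to $\zeta$ satisfies $|f_\perp|\le\delta$. Thus (5) and an integration by parts give $|\langle f,B_jp_jf\rangle|\le C_1|q|P$. This term is absorbed below when $q_*$ is small.

Split the remaining integrals at a radius $R\ge2$. By (10),

$$\int|f|\langle x\rangle^{-2}\le C\big(\log R+\sqrt P+\|f\|/R\big), \tag{11}$$

which bounds $\langle S,f\rangle$. Next, $V'(\Psi)=-B_jp_j\Phi+O(\langle x\rangle^{-2})$, and the leading term is $O(\langle x\rangle^{-1})$ and orthogonal to $\zeta$. Together with (6), this gives

$$\mathcal R_\Psi(f)\ge c(\delta^2+\delta^4)-C\delta\langle x\rangle^{-1}-C\langle x\rangle^{-2}.$$

We use this for $r<R$. For $r>R$ we have $\mathcal R_\Phi(f)=V(\Phi+f)$ and, as $V$ is quartic,

$$|\mathcal R_\Psi(f)-\mathcal R_\Phi(f)|\le C(|f|^2+|f|^3)/r.$$

Take $R$ to be a large multiple of $2+\|f\|^2$. Ellipticity and Young's inequality yield $E\ge cP-C\log(2+\|f\|)$. Therefore

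$$P\le C_1\mathcal W_++C\log(2+\|f\|). \tag{12}$$

This is useful because $\|f\|$ grows only polynomially. Comparing again with the base point $\Phi$, we find

$$|V'(\Psi+f)-V'(\Psi)|\le C(\delta+\delta^3)+C(|f|+|f|^2)\langle x\rangle^{-1}.$$

Splitting at $r=\|f\|$ shows that $\int\min(1,|f|^2)\langle x\rangle^{-1}\le C\|f\|$. Hence (4) and (10) give

$$\frac d{dt}\|f\|^2\le C(1+\|f\|)(1+P),\qquad |\dot{\mathcal W}|\le C(1+\sqrt P).$$

Put $\Upsilon=(1+\|f\|^2)^{1/2}+\mathcal W^2$. Then $P\le C\Upsilon^{1/2}$ by (12), so $\dot\Upsilon\le C\Upsilon^{3/4}$. Consequently

$$\|f\|\le C(1+t)^4,\qquad P\le C(1+t)^2,\qquad P\le C_1\mathcal W_++C\log(2+t). \tag{13}$$

These bounds make the solution global. The terms of (4) other than $\mathcal Lf$ have $H^2$ norm at most $C(1+\|f\|_\infty^2)(1+\|f\|_{H^2})$. The Brezis-Gallouet inequality [11],

$$\|f\|_\infty^2\le C(1+\|f\|_{H^1}^2)\log(2+\|f\|_{H^2}),$$

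and Gronwall's lemma then exclude blow-up.

We now turn to the momentum balance that underlies [5]. Differentiating ${\bf g}(\psi)$ and using (4) gives, in the sense of distributions and up to a gradient,

$$\partial_tg_k=-\partial_j\Sigma_{jk}-\psi^\dagger(\partial_kW)\psi,\qquad \Sigma_{jk}=2{\rm Re}\,\partial_m\psi^\dagger A_{jm}\partial_k\psi+{\rm Im}\,\psi^\dagger B_j\partial_k\psi .$$

For a unit vector ${\bf e}$, test this with

$${\bf Z}_R={\bf k}\times\nabla\big[\kappa(r/R)\,{\bf e}\cdot({\bf k}\times x)\big].$$

This field is bounded and divergence-free, and it equals ${\bf e}$ for $r<R$. Its gradient is $O(1/R)$ and is supported in $R\le r\le2R$.

In the $B$ term of $\Sigma$, decompose $\psi=\psi_\parallel+\psi_\perp$ with respect to $\zeta$. The part quadratic in $\psi_\parallel$ vanishes by (5). In $\psi_\parallel^\dagger B_j\partial_k\psi_\perp$, move $\partial_k$ to the first factor, using ${\rm div}\,{\bf Z}_R=0$. The whole stress term is then at most

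$$\frac CR\int_{R<r<2R}\big(|\nabla\psi|^2+|\psi_\perp|^2\big)\le\frac CR(1+P).$$

Therefore

$$\lim_{R\to\infty}\Big[\int{\bf Z}_R\cdot{\bf g}(\psi)\Big]_0^t={\bf e}\cdot\int_0^t{\bf F}\,dt'. \tag{14}$$

To separate the vortex from the waves, we use the identity

$${\bf g}(\psi)-{\bf g}(\varphi)={\rm Im}\,(\psi-\varphi)^\dagger\nabla(\psi+\varphi)+\nabla\,{\rm Im}\,\varphi^\dagger\psi. \tag{15}$$

For $\varphi=\Pi(\psi)$, the first term on the right is $\Theta(\psi)\nabla\psi$, where

$$\Theta(z)h={\rm Im}\,(z-\Pi(z))^\dagger(h+\Pi'(z)h).$$

This form has bounded derivatives and satisfies $|\Theta(z)|\le C_2d(z)$. For large $R$, integration by parts gives $\int{\bf Z}_R\cdot{\bf g}(\varphi)=-\rho\sigma\,{\bf e}\cdot({\bf k}\times{\bf X})$. Thus (14) becomes

$${\bf e}\cdot\Big(\rho\sigma\,{\bf k}\times[{\bf X}]_0^t+\int_0^t{\bf F}\,dt'\Big)=\lim_{R\to\infty}\Big[\int{\bf Z}_R\cdot\Theta(\psi)\nabla\psi\Big]_0^t. \tag{16}$$

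The integral on the right is the wave momentum. It need not converge as $R\to\infty$, so we must estimate its change.

Fix $t$ and put $R_0=C(2+t)^9$, with $C$ so large that $W$ vanishes for $r\ge R_0$ up to time $t$. With $\tilde\Theta=\Theta(\psi)-\Theta(\Psi)$, write

$$\Theta(\psi)\nabla\psi=\Theta(\Psi)\nabla\Psi+\Theta(\Psi)\nabla f+\tilde\Theta\nabla f+\tilde\Theta\nabla\Psi .$$

The first term does not depend on time. Since $\Theta(\Phi)=0$ for $r\ge1$,

$$|\nabla[\Theta(\Psi)]|\le C\langle x\rangle^{-2},\qquad |\tilde\Theta|\le C_2\delta+C\min(1,|f|)\langle x\rangle^{-1}.$$

Integrate the second term by parts and apply (11) at the radius $R_0$. Apply the Cauchy-Schwarz inequality to the third term, and to the fourth multiplied by $\kappa(r/R_0)$. After enlarging $C_2$, their total contribution at either endpoint is at most

$$C_2P+C\sqrt{P\log R_0}+C\log R_0. \tag{17}$$

There remains $(1-\kappa(r/R_0))\tilde\Theta\nabla\Psi$. At a point of $N$, $\Pi'$ is the tangential projection. By (7), the derivative of $\Theta$ in the direction $f$, applied to a tangent vector $h$, is then $2{\rm Im}\,f^\dagger h$. Hence

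$$\tilde\Theta\nabla\Psi=2{\rm Im}\,f^\dagger\nabla\Phi+O(|f|^2/r+|f|/r^2).$$

By (13), the remainder has a bounded integral over $r>R_0$. The main term contributes $2{\rm Im}\langle f,Y\rangle$, where

$$Y=(1-\kappa(r/R_0))({\bf Z}_R\cdot\nabla)\Phi.$$

Uniformly in $R\ge2R_0$, we have $|Y|\le C/r$ and $\|\mathcal LY\|\le C/R_0$. Moreover $Y$ is tangent to $N$, so $V''(\Phi)Y=0$. Since

$$V'(\psi)-V'(\Psi)=V''(\Phi)f+O(|f|/r+|f|^2+|f|^3)$$

and $V''$ is symmetric, the linear term drops out when (4) is paired with $Y$. We obtain

$$\Big|\frac d{dt}{\rm Im}\langle f,Y\rangle\Big|\le\frac C{R_0}\big(1+\|f\|^2+P\big).$$

By (13), the change of this term over $[0,t]$ is bounded.

We now combine (13), (16) and (17), and return to the laboratory position ${\bf X}_{\rm lab}={\bf X}+{\bf U}t$.

*In cases a) and b), with the flows allowed after (5), for every loop $\gamma$ with $\sigma\ne0$ and every $f(0)\in H^2$, the solution exists for all $t\ge0$ and*

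$$\Big|\rho\sigma\,{\bf k}\times\big({\bf X}_{\rm lab}(t)-{\bf X}_{\rm lab}(0)-{\bf U}t\big)+\int_0^t{\bf F}\,dt'\Big|\le C_0\mathcal W_+(t)+C\log(2+t). \tag{18}$$

*The constant $C_0$ depends only on the $K_i$ and $V_0$. In particular, ${\bf X}_{\rm lab}(t)={\bf U}t+O(\log t)$ when $W=0$.*

Equation (18) is our first main result. Setting its right side to zero and differentiating gives the balance of forces of [2], up to conventions of sign and normalization. Deformation, radiation, splitting and pair creation are all accounted for by the right side.

*Persistence of a coreless vortex*: If the vortex splits, ${\bf X}$ is only the center of the fragments. We now exclude this for the AT vortex with $W=0$ and $n=1$; the proof for $n=-1$ differs only in signs.

Consider first $q=0$. Let $\Phi_0$ be smooth and equal to $e^{2i\arg x}$ for $r\ge1$. Write a field in $\Phi_0e_++H^2$ as $\chi=ue_++w$ with $w\perp e_+$, and put $\delta=d(\chi)$. Let ${\bf v}_a=2{\bf k}\times(x-a)/|x-a|^2$, smoothed in a fixed way for $|x-a|<1$. The deviation of $\chi$ from a single vortex at $a$ is measured by

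$$\mathcal D_a(\chi)=\int\big(|D\chi|^2+V_0(\chi)\big),\qquad D=\nabla-i{\bf v}_a. \tag{19}$$

Up to a constant, the energy $E$ equals

$$\hat E=I(u)+2{\rm Re}\langle A(p)ue_+,w\rangle+\langle w,A(p)w\rangle+\int V_0(\chi),$$

where

$$I(u)=\lim_{R\to\infty}\Big(\int_{B(a,R)}|\nabla u|^2-8\pi\log R\Big).$$

This limit is independent of $a$. It equals $\|\nabla(u-\Phi_0)\|^2-2{\rm Re}\langle\Delta\Phi_0,u-\Phi_0\rangle$ plus a fixed constant.

Suppose that $\hat E\le E_1$ and that $\mathcal D_a\le M$ for some $a$. We shall derive, for large $\Lambda$, a bound that does not involve $M$. Until (24), constants are independent of $M$ and $\Lambda$.

Let $\mu$ be a smooth radial probability density, scaled to be supported in $B(0,\ell)$ with $\ell\ge1$. Let $m(\xi)$ be its Fourier multiplier, so that $1-m^2$ is comparable to $\min(1,\ell^2|\xi|^2)$. Put $\tilde u=\mu*u$ and $\hat u=-|\xi|^{-2}\widehat{\Delta u}$. The function $u-\tilde u\in H^2$ has transform $(1-m)\hat u$. Expanding $I$ gives

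$$I(u)=I(\tilde u)+h(u),\qquad h(u)=\int(1-m^2)|\xi|^2|\hat u|^2d\xi.$$

By (6), $V_0/2\ge c|w|^2$. Hence $\hat E-I(\tilde u)-\frac12\int V_0$ is at least the integral of

$$\hat\chi^\dagger A(\xi)\hat\chi-m^2|\xi|^2|\hat u|^2+c|\hat w|^2,\qquad\hat\chi=\hat ue_++\hat w.$$

Where $m^2$ is below half the ellipticity constant of $A$, this controls $|\xi|^2|\hat\chi|^2$. Elsewhere $|\xi|\le C/\ell$, and the cross term is at most $c|\hat w|^2+C|\xi|^4|\hat u|^2$. For large $\ell$, the last term is absorbed by half of $(1-m^2)|\xi|^2|\hat u|^2$. Fixing such an $\ell$, we obtain

$$\hat E\ge I(\tilde u)+c\,\mathcal N,\qquad \mathcal N=h(u)+\|\nabla w\|^2+\int V_0(\chi). \tag{20}$$

Comparison of multipliers and (6) give

$$\|\chi-\tilde ue_+\|_{H^1}^2+\|\nabla^2\tilde u\|^2+\|1-|\tilde u|\|^2\le C\mathcal N,\qquad \|\tilde u\|_{W^{1,\infty}}^2+\|\nabla\tilde u\|_{L^4}^2\le C(1+\mathcal N). \tag{21}$$

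The last bound uses $\|\nabla\tilde u\|_{L^4}^2\le C\|\tilde u\|_\infty\|\nabla^2\tilde u\|$. We also have $\mathcal N\le C(1+M)$, because $h(u)\le C\|\Delta u\|_{H^{-1}}^2$ and

$$\Delta u={\rm div}\,Du+i{\bf v}_a\cdot Du+(i\,{\rm div}\,{\bf v}_a-|{\bf v}_a|^2)u.$$

Call $x$ good if $\int_{B(x,\ell)}(|\nabla\chi|^2+\delta^2)\le\varepsilon$, where $\varepsilon$ is small and fixed, and bad otherwise. At a good point Poincaré's inequality gives $|1-|\tilde u||\le C\sqrt\varepsilon<\min(\delta_0,\frac12)$.

The disc of radius $\ell$ about a bad point carries a fixed positive amount of $|\nabla(\chi-\tilde ue_+)|^2+\delta^2+|\nabla\tilde u|^4$. Take a maximal disjoint family of such discs and double their radii. Whenever two discs meet, merge them into a disc containing both, with radius equal to the sum. By (21), the bad points are then covered by disjoint discs of radii at least 1 and of total radius

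$$r_0\le C(1+\mathcal N)^2.$$

We claim that for $\Lambda\ge\Lambda_0(M)$ the degree of $\tilde u$ around each disc is even. Otherwise there is a sequence with $\Lambda\to\infty$ and with good circles of bounded radius and odd degree. After translation, a subsequence converges weakly in $H^1_{\rm loc}$, and $\tilde u$ converges locally uniformly. Since $\int V_0\le M$, the limit has values in $\mathcal A$. It still has a good circle of odd degree.

Now $\mathcal A$ has the double cover

$$S^3\ni(z_1,z_2)\mapsto z_1^2e_+-z_2^2\bar e_++\sqrt2z_1z_2{\bf k}.$$

An $H^1$ map from a disc to a compact manifold has an $H^1$ lift to the universal cover [12]. So the limit has $u=z_1^2$ with $|\nabla z|\le C|\nabla\chi|$. At good points Poincaré's inequality gives $|\tilde u-(\mu*z_1)^2|\le C\varepsilon<\frac12$. On the circle, $\tilde u$ is therefore homotopic to a square and has even degree. This contradiction proves the claim.

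Consider a good circle of radius $r$ with nonzero even degree, and put $b_r^2=\oint(1-|\tilde u|)^2$. Then

$$4\pi\le\oint\frac{|\nabla\tilde u|}{|\tilde u|}\le\Big(\oint|\nabla\tilde u|^2\Big)^{1/2}\big(\sqrt{2\pi r}+2b_r\big).$$

Thus $\oint|\nabla\tilde u|^2\ge8\pi/r-Cb_rr^{-3/2}$, and for every $\nu>0$,

$$\oint\big[|\nabla\tilde u|^2+\nu(1-|\tilde u|)^2\big]\ge\frac{8\pi}r-\frac{C_\nu}{r^3}. \tag{22}$$

We apply the ball construction of Sandier and Jerrard [13]. Dilate all discs about their centers at a common exponential rate, merging them as above when they touch. At time $s$ the total radius is $e^sr_0$, and every radius is at least $e^s$. The degrees remain even and sum to 2.

Let $s_1$ be the first time at which exactly one disc has nonzero degree. Integrate (22) over the annuli swept out, using two discs of nonzero degree before $s_1$ and one afterwards. Letting $s\to\infty$ gives

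$$I(\tilde u)+C\nu\mathcal N\ge8\pi s_1-8\pi\log r_0-C_\nu.$$

For small $\nu$, (20) now yields

$$E_1\ge\tfrac c2\mathcal N+8\pi s_1-16\pi\log(1+\mathcal N)-C.$$

So $\mathcal N$ and $s_1$ are bounded in terms of $E_1$ alone. From here on, constants may depend on $E_1$.

At time $s_1$ the discs have bounded total radius. One has degree 2, and the others have degree 0. Let $a'$ be the center of the first, and take $D=\nabla-i{\bf v}_{a'}$. Apart from a set of radii of bounded measure, the circles about $a'$ avoid all discs and have degree 2. On them, expanding the square gives

$$\oint|D\tilde u|^2=\oint|\nabla\tilde u|^2-\frac{8\pi}r+O\Big(\oint\big|1-|\tilde u|\big|\Big(\frac{|\nabla\tilde u|}r+\frac1{r^2}\Big)\Big).$$

The error has a bounded integral over $r\ge1$, by (21) and Hölder's inequality. On the exceptional circles, $\oint|D\tilde u|^2\le\oint|\nabla\tilde u|^2+C$. Hence $\|D\tilde u\|^2\le I(\tilde u)+C\le C$, and (21) gives $\mathcal D_{a'}(\chi)\le C$.

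To compare $a'$ with ${\bf X}$, write $\nabla=D+i{\bf v}$ in (15) and test with ${\bf Z}_R$. For two fields $\chi_1,\chi_2$, with $\varphi_i=\Pi(\chi_i)$, this gives

$$|{\bf X}(\chi_1)-{\bf X}(\chi_2)|\le C\|\varphi_1-\varphi_2\|\big(\|D\chi_1\|+\|D\chi_2\|\big)+C\int\big||\varphi_1|^2-|\varphi_2|^2\big|. \tag{23}$$

We used that $\Pi$ commutes with phase rotations, so that $|D\varphi_i|\le C|D\chi_i|$.

For $\chi_1=\chi$ and $\chi_2=\tilde ue_+$ the right side is bounded, since $|\varphi_i|=1$ outside a set of bounded area. The vorticity $\omega$ of $\tilde ue_+$ is bounded and supported in the discs, and its integral over each is $2\pi$ times the degree. Therefore ${\bf X}(\chi)=a'+O(1)$. We have shown that

$$\hat E\le E_1,\quad\mathcal D_a(\chi)\le M,\quad\Lambda\ge\Lambda_0(M)\quad\Longrightarrow\quad\mathcal D_{{\bf X}(\chi)}(\chi)\le C_*(E_1). \tag{24}$$

We next transfer (24) to a flowing fluid. Fix $\Lambda$ and $M$, and let $o(1)$ refer to $q\to0$. The vectors (8) reduce the phase stiffness by

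$$\tau_{jk}={\rm Re}\,\eta_j^\dagger V''(\zeta)\eta_k=-{\rm Re}\,\eta_j^\dagger B_k\zeta.$$

Make a linear change of the spatial coordinates, close to the identity, after which $\zeta^\dagger A_{jk}\zeta-\tau_{jk}=\delta_{jk}$. In the new coordinates take $\gamma=e^{2i\arg x}\zeta$.

Choose a matrix $T=1+o(1)$ with $Te_+=\zeta$ and $T/\sqrt\rho$ unitary. Given a center $a$, define $\chi=ue_++w\in\Phi_0e_++H^2$ by the invertible relation

$$\psi=T\chi+u\eta,\qquad \eta=\eta_jv_j,\qquad{\bf v}={\bf v}_a. \tag{25}$$

Write $\mathcal D_a[\psi]=\mathcal D_a(\chi)$, and suppose that this is at most $M$. Then $D\chi$ is bounded in $L^2$, while $w$ and $\delta$ are bounded in $H^1$. Also $|{\bf v}|^2+|\nabla{\bf v}|\le C\langle x-a\rangle^{-2}$, and $B_j,\eta_j=o(1)$.

Let $\simeq$ denote equality up to terms that are $o(1)$ in $L^1$, divergences of $L^2$ fields, and terms independent of $\chi$ and $a$. Let $A^0_{jk}$ be the original coefficients, and put $\iota_k={\rm Im}\,\bar uD_ku$. The three parts of the energy density satisfy

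$$\begin{aligned}
\partial_j\psi^\dagger A_{jk}\partial_k\psi&\simeq\partial_j\chi^\dagger A^0_{jk}\partial_k\chi+\tau_{jk}v_j(v_k+2\iota_k),\\
{\rm Im}\,\psi^\dagger B_j\partial_j\psi&\simeq2v_j{\rm Re}\,[u(Tw)^\dagger B_j\zeta]-2\tau_{jk}v_j(v_k+\iota_k),\\
V(\psi)&\simeq V_0(\chi)-2v_j{\rm Re}\,[u(Tw)^\dagger B_j\zeta]+\tau_{jk}v_jv_k.
\end{aligned}\tag{26}$$

In the first line, the terms containing $\nabla(u\eta)$ are negligible. The small matrix $T^\dagger A_{jk}T-A^0_{jk}$ has diagonal entry $\tau_{jk}$ along $e_+$. Its mixed terms, proportional to $v_j\bar u\,\partial_kw$, are negligible after an integration by parts.

For the second line, put $\psi_1=Tw+u\eta$. By (5), the left side is

$$\partial_j{\rm Im}(\bar u\zeta^\dagger B_j\psi_1)+2{\rm Im}(\psi_1^\dagger B_j\zeta\,\partial_ju)+{\rm Im}\,\psi_1^\dagger B_j\partial_j\psi_1 .$$

The first term is $\simeq0$ because ${\bf v}_a-{\bf v}_0\in L^2$. So is the last, after moving the derivative off $w$ in the mixed product. In the middle term, insert $\partial_ju=iv_ju+D_ju$. This produces the stated expression and ${\rm Im}(\eta^\dagger B_j\zeta)\,\partial_j(|u|^2-1)$, which is $\simeq0$ by parts.

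For the third line, rotate the phase so that $u\ge0$ and expand $V$ about $T\chi$ in powers of $u\eta$. We have

$$V'(T\chi)=V''(\zeta)\big((u-1)\zeta+Tw\big)+O(\delta^2+\delta^3),$$

so (8) and (5) give the stated linear term. The quadratic term is $\simeq\tau_{jk}v_jv_k$, and the higher terms are negligible. Finally, $V(T\chi)-V_0(\chi)$ is a quartic polynomial with $o(1)$ coefficients that vanishes to second order on the vacuum circle. It is therefore $o(1)(\delta^2+\delta^4)$.

The extra terms in (26) cancel in the sum. Integrate against $\kappa(r/R)$ and let $R\to\infty$. Divergences of $L^2$ fields contribute nothing, so

$$E(\psi)=\hat E(\chi)+{\rm const}+o(1), \tag{27}$$

uniformly in $a$ and in $\psi$ with $\mathcal D_a[\psi]\le M$.

It remains to recenter. Since $\zeta^\dagger\eta$ is real, $\Pi(\psi)$ equals $T$ times the $q=0$ projection of $\chi$ wherever $\delta\le\delta_0/2$. The remaining set has bounded area, and there the two differ by $o(1)$ in $L^2$. So (23) gives ${\bf X}(\psi)={\bf X}(\chi)+o(1)$.

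When (24) applies, both $\mathcal D_a(\chi)$ and $\mathcal D_{\bf X}(\chi)$ are bounded. Then $\|{\bf v}_a-{\bf v}_{\bf X}\|$ is bounded, and hence so is $|a-{\bf X}|$. Replacing $a$ by ${\bf X}(\psi)$ in (25) thus changes $\chi$ by $o(1)$ in $H^1$. For small $q$ we conclude that

$$\mathcal D_{\bf X}[\psi]\le C_*(E_1)+1.$$

Now let $\psi(0)$ be given by (25) with $a=0$ and

$$\|\chi-\Phi_0e_+\|_{H^1}^2+\int V_0(\chi)\le E_0. \tag{28}$$

Choose $E_1$ and $M$, depending only on $E_0$, so that initially $\hat E\le E_1-1$ and $\mathcal D_0\le M$, with $M>C_*(E_1)+1$. Then take $\Lambda\ge\Lambda_0(M)$ and $q$ small.

The function $\mathcal D_{{\bf X}(t)}[\psi(t)]$ is continuous and is initially at most $C_*+1$. As long as it is at most $M$, conservation of $E$ and (27) give $\hat E\le E_1$, so it is at most $C_*+1$. It therefore never reaches $M$.

*For every $E_0$ there are $C$ and $\Lambda_0$, and for every $\Lambda\ge\Lambda_0$ there is $q_0>0$, with the following property. In case b), with $W=0$ and $|q|\le q_0$, every solution starting from (28) satisfies*

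$$\mathcal D_{{\bf X}(t)}[\psi(t)]\le C\qquad\text{for all }t\ge0. \tag{29}$$

This is our second main result. At every time, one disc of bounded radius near ${\bf X}(t)$ carries the whole circulation $4\pi$, and the other discs constructed above carry none. By (18), this disc travels with velocity ${\bf U}$, up to a displacement $O(\log t)$.

No closeness to an equilibrium profile is required. Any smooth texture $\chi$ with values in $\mathcal A$ that equals $\Phi_0e_+$ outside a disc satisfies (28) with $E_0$ independent of $\Lambda$.

*An application to a pinned vortex*: We return to the general setting of (18). Let $W$ be a pinning potential of arbitrary shape and strength that moves rigidly with constant laboratory velocity ${\bf c}$. In the frame of the flow $\partial_tW=-({\bf c}-{\bf U})\cdot\nabla W$, so

$$\mathcal W=({\bf c}-{\bf U})\cdot\int_0^t{\bf F}\,dt'=({\bf c}-{\bf U})\cdot\boldsymbol\Xi,\qquad \boldsymbol\Xi=\int_0^t{\bf F}\,dt'+\rho\sigma t\,{\bf k}\times({\bf c}-{\bf U}).$$

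If $|{\bf c}-{\bf U}|\le1/(2C_0)$, the work term in (18) is at most $|\boldsymbol\Xi|/2$ and can be absorbed. Every solution then obeys

$$|\boldsymbol\Xi|\le2\rho|\sigma|\,\big|{\bf X}_{\rm lab}(t)-{\bf X}_{\rm lab}(0)-{\bf c}t\big|+C\log(2+t). \tag{30}$$

Suppose that the pin holds the vortex, even in the weak sense ${\bf X}_{\rm lab}(t)-{\bf c}t=o(t)$. By (30), the mean force of the fluid on the pin exists and equals

$$\lim_{t\to\infty}\frac1t\int_0^t(-{\bf F})\,dt'=\rho\sigma\,{\bf k}\times({\bf c}-{\bf U}). \tag{31}$$

In this velocity range, which does not depend on the pin or on the initial state, there is thus no mean drag and no higher-order correction to the transverse force. The solution need not become steady. In particular, for MH and AT vortices of equal degree dragged at the same velocity through fluid at rest, the ratio $1/2$ of the forces predicted in [2] is exact in the time average.
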